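# The Decryption Failure Rate of HQC without the Independence Assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** The parameters of the post-quantum encryption scheme HQC are chosen so that decryption fails with probability at most $2^{-\lambda}$ when the coordinates of the noise are treated as independent. We determine the true order of the failure exponent as the security level $\lambda$ grows. At ring lengths within a factor $1+O(1/\log\lambda)$ of the shortest that this rule accepts, the failure rate is $2^{-\Theta(\lambda/\log\lambda)}$. It is therefore negligible, but much larger than the rule predicts. The upper bound rests on a tree-graph expansion for products of sparse polynomials, and the lower bound on a change of measure. We also show that, at constant noise level, a Fourier test on the secret key lowers the failure rate from $\exp(-\Theta(\sqrt n))$ to $\exp(-\Omega(\sqrt n\log n))$, where $n$ is the ring length.

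## 1 Introduction

This paper concerns the decryption failure rate (DFR) of HQC, the code-based encryption scheme [1] that NIST selected for standardization in 2025. Failures reveal information about the secret key [9], and the proof of chosen-ciphertext security takes a bound on the DFR as an input [11]. At security level $\lambda$ one asks for $\mathrm{DFR}\le 2^{-\lambda}$.

To decrypt, the receiver decodes a concatenated code in the presence of the noise
$$z=x_1r_1+x_2r_2+r_0\ \in\ \mathbb F_2[X]/(X^n-1), \tag{1.1}$$
where the five polynomials are independent, random and sparse. Since the law of $z$ is hard to handle, the designers replace it by a binary symmetric channel (BSC) with the same marginals. They argue, with the support of simulations, that this can only overestimate the DFR [3]. The parameters in [12] come from this model. Two questions arise: is the model conservative, and what can be proved without it?

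Rigorous work has concentrated on the Hamming weight of $z$. Kawachi [13] bounds its deviations by Chebyshev's inequality, and El Aimani [8] computes variances and derives tail bounds. Bombar, Resch and Wiedijk [5] exhibit cases in which such noise is statistically far from independent, and they leave better concentration results as an open problem. Annechini, Barenghi and Pelosi [2] propose a model without independent coordinates and conclude that the BSC estimate remains conservative.

In the opposite direction, error dependencies are known to increase the failure rate of lattice schemes that use error correction [7]. Closest to our lower bound is [15], which uses sequential Monte Carlo to obtain lower confidence bounds on the DFR of HQC at concrete parameters, also for weak keys and weak ciphertexts. We claim no priority for the idea that failure depends on more than the weight of $z$. What we add are proofs, upper bounds, and the order of the exponent. To our knowledge, the DFR had not been proved negligible at the lengths considered here.

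The mechanism is as follows. Each product in (1.1) is bilinear. Tilting the supports of both factors by a relative amount $\sqrt\eta$ costs $O(\eta\lambda)$ in entropy, and it raises the noise intensity on most of the ring by a relative amount of order $\eta$. At the design lengths the intensity has order $\log\lambda$, so $\eta$ of order $1/\log\lambda$ already erases the signal. The harder task is to show that no cheaper route to failure exists. For this we view the noise as generated by the edges of a bipartite graph. If only a small multiple of $\lambda/\log\lambda$ coordinates are inspected, the edges that reach them form a subcritical graph, and a forest expansion converges.

Our contributions are the following.

- We prove that $\mathrm{DFR}=2^{-\Theta(\lambda/\log\lambda)}$ at the design lengths (Theorem 3.1).
- We show that attaining $2^{-\lambda}$ requires a ring that is longer, by a constant factor, than the BSC rule suggests (Corollary 4.1).
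- At constant noise level, we prove that discarding a vanishing fraction of the keys gains a factor $\log n$ in the exponent (Theorem 3.4).

All results are asymptotic, and the constants are not optimized. They do not give numerical values of the DFR for the three parameter sets of [12], and we claim no attack.

Section 2 fixes the model and recalls three tools. Section 3 states the main results, and Sections 4 and 5 apply them. The proofs are collected in Section 6.

## 2 Notations and preliminaries

### 2.1 Notations

In (1.1), the secret key $x_1,x_2$ is uniform of weight $w$, the polynomials $r_1,r_2$ are uniform of weight $v$, and $r_0$ is uniform of weight $v_0$. We identify $\mathbb Z_n$ with $\{0,\dots,n-1\}$, and $n$ need not be prime. Put $\chi_i=(-1)^{z_i}$ and $\chi_T=\prod_{i\in T}\chi_i$.

The first $NL$ coordinates, where $N=\lfloor n/L\rfloor$, are cut into $N$ consecutive *blocks* of length $L$. Each block carries a word of a binary linear inner code $\mathcal C$. In HQC this is the first-order Reed–Muller code $[128,8,64]$, repeated $L/128$ times. Let $F$ be the fraction of blocks that the inner decoder gets wrong. The outer bounded-distance decoder corrects a fraction $\tau$ of the blocks, so that
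$$\mathrm{DFR}=\mathbb P(F>\tau).$$
Here the message is fixed and arbitrary. The outer code enters only through $\tau$, so for large $N$ it may be, for instance, an algebraic-geometry code. The *intensity* and the *signal-to-noise ratio* are
$$\mu=2wv/n,\qquad \sigma=Le^{-4\mu}.$$

In the *list model* $\mathbb U$, each support is replaced by a list of independent uniform elements of $\mathbb Z_n$, and repeated entries cancel modulo 2. Conditioning on the absence of repeats gives the true model. A list of length $l\le n/2$ has no repeats with probability at least $e^{-l^2/n}$. Hence
$$\mathbb P(\cdot)\le \exp\big((2w^2+2v^2+v_0^2)/n\big)\,\mathbb U(\cdot). \tag{2.1}$$
Conversely, we may *repair* a list by replacing each repeat with a uniformly chosen unused element. By symmetry, this also turns $\mathbb U$ into the true model. We write $z^\circ,\chi^\circ,F^\circ$ for the quantities computed from the unrepaired lists with $r_0$ omitted.

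Let $u$ be the uniform law on $\mathbb Z_n$. For a law $q$ on $\mathbb Z_n$, put
$$H(q)=\sum_iq(i)\log(nq(i)),\qquad \hat q(\xi)=\sum_jq(j)e^{-2\pi\mathrm i\xi j/n}.$$
The additive energy $\mathcal E(T)$ of a set $T$ is the number of solutions in $T$ of $c_1-c_2+c_3-c_4=0$. The constants $c,C>0$ may change from line to line, and they depend only on the constants in the assumption in force.

### 2.2 Preliminaries

Let $\mathcal G$ be a finite simple graph whose edges are ordered. For a tree $\mathsf t\subseteq\mathcal G$, let $\partial\mathsf t$ be the set of edges $g\notin\mathsf t$ whose endpoints are joined in $\mathsf t$ by a path all of whose edges precede $g$. Trees and forests are regarded as sets of edges.

**Result 2.1** (Penrose's identity, in the form of [14]). *For any numbers $f_g$,*
$$\prod_{g\in\mathcal G}(1+f_g)=\sum_{\mathcal F}\ \prod_{\mathsf t}\ \prod_{g\in\mathsf t}f_g\prod_{g\in\partial\mathsf t}(1+f_g).$$
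*Here $\mathcal F$ ranges over all forests, including the empty one, and $\mathsf t$ ranges over the components of $\mathcal F$.*

This follows by expanding the left side and grouping the subgraphs according to their minimal spanning forest.

**Result 2.2** (entropy inequality, see [6]). *For laws $\mathbb Q\ll\mathbb U$ on a finite set and any function $Y$, we have $\mathbb E_{\mathbb Q}Y\le \mathrm{KL}(\mathbb Q\|\mathbb U)+\log\mathbb E_{\mathbb U}e^Y$.*

**Result 2.3** (Hoeffding [10]). *The mean of $w$ numbers drawn without replacement from a population in $[-1,1]$ differs from the population mean by at least $s$ with probability at most $2e^{-ws^2/2}$.*

## 3 Main results

### 3.1 The design scaling

In the parameter sets of HQC, the weights and the number of blocks grow roughly in proportion to $\lambda$, while the inner code keeps 256 words. We formalize this as follows.

**Assumption 1.** As $\lambda\to\infty$, we have $w,v,N=\Theta(\lambda)$ and $v_0=O(\lambda)$, and $\tau\in(0,1/2)$ is fixed. The inner code has a bounded number $|\mathcal C|\ge2$ of words and minimum distance at least $L/2$. It is decoded to a nearest codeword, with arbitrary tie-breaking. Finally, $1\le\sigma\le\sqrt L$.

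Since $4\mu=\log(L/\sigma)$, this assumption gives
$$\mu=\Theta(\log\lambda),\qquad L=\Theta(\lambda/\log\lambda),\qquad n=\Theta(\lambda^2/\log\lambda).$$

**Theorem 3.1.** *Under Assumption 1 there are constants $\sigma_0,c_0,c,C>0$ such that the following hold for large $\lambda$.*

*(i) If $\sigma\ge\sigma_0$, then $\mathrm{DFR}\le\exp(-c\lambda/\log\lambda)$.*

*(ii) If $\sigma\le L^{c_0}$, then $\mathrm{DFR}\ge\exp\big(-C\lambda(1+\log\sigma)/\log\lambda\big)$.*

*Proof.* See Section 6. ∎

The two bounds match when $\sigma\ge\sigma_0$ stays bounded, which is the case relevant to parameter selection. We do not determine the order of the exponent when $\sigma\to\infty$.

Part (i) comes from a bound on centred moments of high order. Set
$$\Delta=\max(w,v,v_0),\qquad M=2wv+v_0,\qquad \delta=e^{-2M/n},\qquad y_i=\chi_i/\delta-1 .$$
For $\kappa>0$, let $m=\lfloor\kappa n/\Delta\rfloor$, and choose $m$ distinct blocks uniformly at random. In the $j$-th block, choose a uniform nonzero inner codeword, and then a uniform ordered pair $(c_j,c_j')$ of distinct positions in its support. Let $T$ be the set of these $2m$ positions, and let $\mathbb E_T$ denote the average over all these choices. For $A,A'\subseteq\{1,\dots,m\}$, define
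$$D_{A,A'}(T)=\mathbb E_{\mathbb U}\Big[\prod_{j\in A}y_{c_j}\prod_{j\in A'}\frac{\chi_{c_j'}}{\delta}\Big].$$

**Lemma 3.2.** *Under Assumption 1 there is a constant $C$ with the following property. For every $R\ge2$, every $\kappa$ that is small enough in terms of $R$, and all large $\lambda$,*
$$\mathbb E_T|D_{A,A'}(T)|\le C^m\quad\text{for all }A,A',$$
$$\mathbb E_T|D_{A,A'}(T)|\le C^mR^{-m/4}\quad\text{if }|A|\ge m/2 .$$

*Proof.* See Section 6. ∎

Part (ii) comes from a change of measure. Fix $0<\gamma<\theta<1$, and let $u_\gamma$ and $u_\theta$ be uniform on $\mathbb Z\cap[0,\gamma n)$ and $\mathbb Z\cap[0,\theta n)$. For $\eta\in(0,1]$, put
$$p=(1-\sqrt\eta)\,u+\sqrt\eta\,u_\gamma,\qquad q=(1-\sqrt\eta)\,u+\sqrt\eta\,u_\theta .$$
Under $\mathbb Q_\eta$, the entries of the lists for $x_1,x_2$ are independent with law $p$, and those for $r_1,r_2$ are independent with law $q$. The noise $z$ is obtained by repairing the lists and adding $r_0$, which keeps its usual law. On the set $G=\mathbb Z\cap[\gamma n,\theta n)$, the function $2wv\,(p*q)$ equals the constant
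$$\Lambda=\mu\big(1-\eta+\eta\, n/\lceil\theta n\rceil\big).$$

**Lemma 3.3.** *Suppose that $w,v=O(\sqrt{n\log n})$.*

*(i) For fixed $k$, uniformly in $\eta$ and in the $k$-element sets $T\subseteq G$, we have $\mathbb E_{\mathbb Q_\eta}\chi^\circ_T=(1+o(1))e^{-2k\Lambda}$.*

*(ii) If $\mathbb E_{\mathbb Q_\eta}F\ge\tau+b$ with $b>0$, then $\mathrm{DFR}\ge b^2\exp(-2(w+v)\eta/\gamma)$.*

*Proof.* See Section 6. ∎

### 3.2 Constant noise level

We now keep the inner code and the noise level fixed, and let the ring grow.

**Assumption 2.** As $n\to\infty$, we have $w,v=\Theta(\sqrt n)$, $v_0=O(\sqrt n)$ and $\mu\to\mu_0$. The length $L$ is fixed, and the inner decoder errs exactly when the noise on the block lies in a fixed set $E\subseteq\mathbb F_2^L$. Moreover, $f(\mu_0)<\tau<1$. Here $f(s)$ is the probability of $E$ when the bits are independent and equal to 1 with probability $(1-e^{-2s})/2$.

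Under this assumption the BSC model predicts a DFR of at most $e^{-cn}$. Let $a_1,a_2$ be the empirical laws of the supports, or of the lists, of $x_1,x_2$. We call the key *$\rho$-flat* if $|\hat a_h(\xi)|\le\rho$ for $h=1,2$ and all $\xi\ne0$.

**Theorem 3.4.** *Under Assumption 2, the following hold for large $n$.*

*(i) $\mathrm{DFR}\le e^{-c\sqrt n}$. If $\theta f(\mu_0/\theta)>\tau$ for some $\theta\in(0,1)$, then also $\mathrm{DFR}\ge e^{-C\sqrt n}$.*

*(ii) The key is $n^{-1/8}$-flat with probability at least $1-e^{-cn^{1/4}}$, and*
$$\mathbb P\big(F>\tau\ \big|\ \text{the key is $n^{-1/8}$-flat}\big)\le e^{-c\sqrt n\log n}.$$

*Proof.* See Section 6. ∎

**Remark 1.** The noise takes only $\exp(O(\sqrt n\log n))$ equally weighted choices of its five polynomials as input. The order of the exponent in (ii) is therefore optimal, unless failure is impossible. Flatness can be tested during key generation by two Fourier transforms, and encryption and decryption are unchanged. If $w=\Theta(\lambda)$, the tested scheme has $\mathrm{DFR}\le2^{-\lambda}$ for large $\lambda$, with ring length $n=\Theta(\lambda^2)$.

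## 4 An application to parameter selection

### Problem settings

Let $\mathrm{DFR}_{\mathrm{BSC}}$ be the failure probability when the coordinates of $z$ are independent with their true marginals. The design rule accepts a parameter set when $\mathrm{DFR}_{\mathrm{BSC}}\le2^{-\lambda}$, and it seeks the smallest accepted $n$. By the definition of $\sigma$,
$$n=\frac{8wv}{\log L-\log\sigma}.$$
For given $w,v,L$, all designs with bounded $\sigma\ge1$ thus have length $(1+O(1/\log\lambda))\,8wv/\log L$. With the inner code of HQC, the rule rejects $\sigma<1$, by the second bound in (5.1) below.

### Large deviations results

**Corollary 4.1.** *Under Assumption 1 there are constants $\sigma_1,c_1>0$ such that the following hold for large $\lambda$.*

*(i) If $\sigma\ge\sigma_1$, then $\mathrm{DFR}_{\mathrm{BSC}}\le2^{-\lambda}$. If in addition $\sigma$ stays bounded, then $\mathrm{DFR}=2^{-\Theta(\lambda/\log\lambda)}$.*

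*(ii) If $n\le(1+c_1)\,8wv/\log L$, then $\mathrm{DFR}>2^{-\lambda}$.*

*Proof.* See Section 6. ∎

In particular, the BSC estimate is not an upper bound on the DFR. It overstates the exponent by a factor of order at least $\log\lambda$.

## 5 An application to the inner codes of HQC

We check that the inner codes and noise levels of [12] satisfy all the hypotheses of Theorem 3.4. Assume that ties are broken according to the coset of the received word. Then the complement of $E$ has $2^{L-8}$ elements, and
$$f(s)\le255\exp(-Le^{-4s}/4),\qquad 1-f(s)\le\tfrac1{16}\exp(Le^{-4s}/2). \tag{5.1}$$
The first inequality is the union–Bhattacharyya bound. The second follows from Cauchy–Schwarz, because the density of the noise with respect to the uniform law has second moment $(1+e^{-4s})^L$. Taking $\theta=2/5$ gives the following values.

| Set | $n$ | $w$ | $v$ | $L$ | $\tau$ | $\mu$ | $f(\mu)$ | $\theta f(\mu/\theta)$ |
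|---|---|---|---|---|---|---|---|---|
| HQC-1 | 17669 | 66 | 75 | 384 | 15/46 | 0.560 | $<0.01$ | $>0.34$ |
| HQC-3 | 35851 | 100 | 114 | 640 | 16/56 | 0.636 | $<0.01$ | $>0.35$ |
| HQC-5 | 57637 | 131 | 149 | 640 | 29/90 | 0.677 | $<0.01$ | $>0.36$ |

In every row, $f(\mu)<\tau<1/3<\theta f(\mu/\theta)$. Hence, if any of these designs is scaled up with $L$, $\tau$ and $\mu$ held fixed, its DFR is $\exp(-\Theta(\sqrt n))$. With the key test, the DFR becomes $\exp(-\Omega(\sqrt n\log n))$.

## 6 Proofs

**Proof of Lemma 3.2.** In this proof, $C$ does not depend on $R$ or $\kappa$. We have $\Delta^2=\Theta(n\log n)$ and $m=o(N)$. Given all the choices made in any of the other sampled blocks, the $j$-th block is uniform among at least $N/2$ blocks. Its chosen support has at least $L/2$ points. Therefore
$$\text{$c_j$ and $c_j'$ each take any given value with conditional probability at most } 8/n. \tag{6.1}$$

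*Step 1: a forest expansion.* Let $\mathcal G$ be the disjoint union of two copies of $K_{w,v}$ and one copy of $K_{1,v_0}$. It is bipartite, with $M\le3\Delta^2$ edges, at most $6\Delta$ vertices, and degrees at most $\Delta$. Give the vertices independent uniform values in $\mathbb Z_n$, and let $s_g$ be the sum of the values at the two ends of the edge $g$. Then $\sum_gX^{s_g}$ has the law of $z$ under $\mathbb U$.

For $J\subseteq A$, put $T_J=\{c_j:j\in J\}\cup\{c_j':j\in A'\}$ and $k=|T_J|$. Then
$$D_{A,A'}(T)=\sum_{J\subseteq A}(-1)^{|A\setminus J|}\,\delta^{-k}\,\mathbb E_{\mathbb U}\chi_{T_J},\qquad \chi_{T_J}=\prod_g\big(1-2\cdot\mathbf 1\{s_g\in T_J\}\big). \tag{6.2}$$

Apply Result 2.1 with $f_g=-2\cdot\mathbf 1\{s_g\in T_J\}$. The expectation factorizes over the components of each forest. On a tree $\mathsf t$, the variables $(s_g)_{g\in\mathsf t}$ are independent and uniform. For $g\in\partial\mathsf t$, the value $s_g$ is their alternating sum along a path of odd length at least 3. Write $s_g(\ell)$ for this alternating sum when the edges of $\mathsf t$ carry labels $\ell$. The weight of $\mathsf t$ is then
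$$\omega_J(\mathsf t)=(-2/n)^{|\mathsf t|}\sum_{\ell:\mathsf t\to T_J}(-1)^{h_J(\mathsf t,\ell)},\qquad h_J(\mathsf t,\ell)=\#\{g\in\partial\mathsf t:\ s_g(\ell)\in T_J\}.$$
If instead every $f_g$ equals the constant $-2k/n$, the weight is
$$\omega^0_k(\mathsf t)=(-2/n)^{|\mathsf t|}\sum_{\ell:\mathsf t\to T_J}(1-2k/n)^{|\partial\mathsf t|}.$$

Substitute $\omega_J=\omega_k^0+(\omega_J-\omega_k^0)$ and expand. Fix the forest $\mathcal F$ formed by the trees that receive the second term, and let $M(\mathcal F)$ be the number of edges of $\mathcal G$ that meet its vertices. The other trees form an arbitrary forest on the remaining vertices. By Result 2.1, their weights sum to $(1-2k/n)^{M-M(\mathcal F)}$. Hence
$$\delta^{-k}\,\mathbb E_{\mathbb U}\chi_{T_J}=\sum_{\mathcal F}\ \sum_{\ell:\mathcal F\to T}\mathbf 1\{\ell(\mathcal F)\subseteq T_J\}\,(-2/n)^{|\mathcal F|}\,\Psi_{\mathcal F,\ell,J}(k), \tag{6.3}$$
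where
$$\Psi_{\mathcal F,\ell,J}(\zeta)=e^{2M\zeta/n}\Big(1-\frac{2\zeta}n\Big)^{M-M(\mathcal F)}\prod_{\mathsf t}\Big[(-1)^{h_J(\mathsf t,\ell)}-\Big(1-\frac{2\zeta}n\Big)^{|\partial\mathsf t|}\Big].$$

*Step 2: cancellation.* Let $\zeta$ be complex with $|\zeta|\le2Rm$, so that $|2\zeta/n|\le4Rm/n\le4R\kappa/\Delta$. For small $\kappa$,
$$\big|e^{2M\zeta/n}(1-2\zeta/n)^M\big|\le e^{M|2\zeta/n|^2}\le2.$$
We also have $M(\mathcal F)\le2\Delta|\mathcal F|$ and $|\partial\mathsf t|\le\min(2\Delta|\mathsf t|,|\mathsf t|^2)$. Therefore
$$|1-2\zeta/n|^{-M(\mathcal F)}\le2^{|\mathcal F|},\qquad \big|(1-2\zeta/n)^{|\partial\mathsf t|}-1\big|\le4|\mathsf t|^2\,2^{|\mathsf t|}\,Rm/n .$$
Let $I(\mathsf t,\ell)$ be the indicator that $s_g(\ell)\in T$ for some $g\in\partial\mathsf t$. If $I(\mathsf t,\ell)=0$, then $h_J(\mathsf t,\ell)=0$. Thus
$$|\Psi_{\mathcal F,\ell,J}(\zeta)|\le2\prod_{\mathsf t}C^{|\mathsf t|}\big(I(\mathsf t,\ell)+Rm/n\big). \tag{6.4}$$

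Fix $(\mathcal F,\ell)$. Call $j\in A$ *free* if $c_j$ is neither a label nor one of the values $s_g(\ell)$, $g\in\bigcup_{\mathsf t}\partial\mathsf t$. Let $r=r(\mathcal F,\ell)$ be the number of free indices.

The summand in (6.3) depends on the free part of $J$ only through $k$. Consequently, the alternating sum in (6.2) splits into at most $2^m$ finite differences of order $r$ of functions $\Psi$, taken at points of $[0,2m]$. Each difference is at most the maximum of $|\Psi^{(r)}|$ on that interval. By Cauchy's estimate on discs of radius $Rm$, this maximum is at most $r!\,(Rm)^{-r}\le R^{-r}$ times the right side of (6.4). We obtain
$$|D_{A,A'}(T)|\le2^{m+1}\sum_{\mathcal F,\ell}R^{-r}\prod_{\mathsf t}(C/n)^{|\mathsf t|}\big(I(\mathsf t,\ell)+Rm/n\big). \tag{6.5}$$

*Step 3: the total weight.* Define
$$W=\sum_{\mathsf t}\ \sum_{\ell:\mathsf t\to T}(CR^{100}/n)^{|\mathsf t|}\big(I(\mathsf t,\ell)+Rm/n\big),$$
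where $\mathsf t$ ranges over all nonempty subtrees of $\mathcal G$. If $R^{-r}$ is replaced by $R^{100|\mathcal F|}$, the sum in (6.5) is at most $e^W$. We claim that
$$\mathbb E_Te^W\le C^m. \tag{6.6}$$

There are at most $6\Delta(4\Delta)^l$ subtrees with $l$ edges. Indeed, a subtree is specified by a root, a plane tree, and a choice of neighbour for each edge. If $l\le2$, then $I=0$.

For $l\ge3$ and $g\in\partial\mathsf t$, fix all labels except those of three consecutive edges on the path that defines $s_g$. The condition $s_g(\ell)\in T$ then reads $t_1-t_2+t_3-t_4=\text{const}$, with $t_1,\dots,t_4\in T$. By Cauchy–Schwarz, this equation has at most $\mathcal E(T)$ solutions. So $\sum_\ell I(\mathsf t,\ell)\le l^2(2m)^{l-3}\mathcal E(T)$. Since $m\Delta/n\le\kappa$, for small $\kappa$ we get
$$\begin{aligned}W&\le6\Delta\,\frac{\mathcal E(T)}{m^3}\sum_{l\ge3}l^2(CR^{100}\kappa)^l+6R\kappa\sum_{l\ge1}(CR^{100}\kappa)^l\\&\le\kappa^2\Delta\,\frac{\mathcal E(T)}{m^3}+1\ \le\ C\kappa\log n\,\frac{\mathcal E(T)}{m^2}+1 .\end{aligned}$$

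Let $T_1=\{c_1,\dots,c_m\}$ and $T_2=\{c_1',\dots,c_m'\}$, which have the same law. The triangle inequality in $L^4$ for the Fourier transforms gives $\mathcal E(T)\le8\mathcal E(T_1)+8\mathcal E(T_2)$. By Cauchy–Schwarz, it suffices to bound $\mathbb E_T\exp(\beta\,\mathcal E(T_1)/m^2)$ for $\beta=C\kappa\log n$.

Let $Y_j$ be the number of triples of indices smaller than $j$ with $c_j=c_{j_1}-c_{j_2}+c_{j_3}$. Sorting the additive quadruples by their largest index gives $\mathcal E(T_1)\le4\sum_jY_j+6m^2$. We have $Y_j\le m^2$. By (6.1), the mean of $Y_j$ given $c_1,\dots,c_{j-1}$ is at most $8m^3/n$. By convexity, for small $\kappa$,
$$\mathbb E_T\big[e^{4\beta Y_j/m^2}\,\big|\,c_1,\dots,c_{j-1}\big]\le1+8(m/n)e^{4\beta}\le2 .$$
Since also $e^{6\beta}\le2^m$, this proves (6.6). The first assertion of the lemma follows from (6.5), (6.6) and $R^{-r}\le1$.

*Step 4: most indices are free.* Let $Z$ be the number of $j\in A$ such that $c_j$ is not a label but equals some $s_g(\ell)$. Then $r\ge|A|-|\mathcal F|-Z$. Call a term of (6.5) *exceptional* if $|\mathcal F|\le m/100$ and $Z>m/4$. Every other term satisfies
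$$R^{-r}\le R^{m/4-|A|}\,R^{100|\mathcal F|}.$$
For $|A|\ge m/2$, the expected contribution of these terms is at most $C^mR^{-m/4}$, by (6.6).

To treat the exceptional terms, regard $\ell$ as a map into the $2m$ indices of $T$, so that the range of summation is not random. Fix $(\mathcal F,\ell)$ with $|\mathcal F|\le m/100$. Condition on the choices in the at most $m/100$ blocks that carry a label. This determines the values $s_g(\ell)$, of which there are at most $m^2$. If $Z>m/4$, then at least $m/5$ of the points $c_j$ in the other blocks take one of these values. By (6.1), this has probability at most
$$2^m(8m^2/n)^{m/5}\le C^m(\log n)^{-m/5}.$$

Now bound $R^{-r}$ by 1 and $I+Rm/n$ by 2. The total weight of single labelled trees is then at most
$$6\Delta\sum_{l\ge1}(C\kappa)^l\le C\kappa\Delta\le Cm\log n .$$
Forests with at most $m/100$ components therefore have total weight at most
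$$\sum_{l\le m/100}\frac{(Cm\log n)^l}{l!}\le e^m(C\log n)^{m/100}.$$
The exceptional terms thus contribute at most $C^m(\log n)^{-19m/100}$ in expectation. This is less than $R^{-m}$ for large $\lambda$. ∎

**Proof of Theorem 3.1(i).** Call a block *suspect* if $\sum_{i\in S}\chi_i\le0$ for the support $S$ of some nonzero inner codeword in that block. Every wrongly decoded block is suspect.

Let $\bar y_S$ be the mean of $y_i$ over $S$, and let $d=|S|$. If $\sum_{i\in S}\chi_i\le0$, then $\bar y_S^{\,2}\ge1$. Using $y_i^2=\delta^{-2}-1-2y_i$, we find that $\bar y_S^{\,2}$ is the average, over ordered pairs $i\ne i'$ in $S$, of
$$\frac{\delta^{-2}-1}{d}-\Big(1+\frac1d\Big)y_i+\Big(1-\frac1d\Big)y_i\,\frac{\chi_{i'}}{\delta}. \tag{6.7}$$
The first term lies in $[0,3/\sigma]$ for large $\lambda$, because $d\ge L/2$ and $L\delta^2=(1+o(1))\sigma$. The indicator that a block is suspect is at most $|\mathcal C|$ times the average of (6.7) over the nonzero codewords and the pairs.

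Suppose that more than $\tau N$ blocks are suspect. Since $m=o(N)$, the $m$ sampled blocks are then all suspect with probability at least $(\tau/2)^m$. Multiply the $m$ bounds and expand the product into $3^m$ terms. Each term has expectation under $\mathbb U$ of the form $D_{A,A'}(T)$ times a coefficient of modulus at most $2^m(3/\sigma)^{m-|A|}$. For $\sigma\ge3$, Lemma 3.2 gives
$$\mathbb U(\text{more than $\tau N$ blocks are suspect})\le(C|\mathcal C|/\tau)^m\big(\sigma^{-m/2}+R^{-m/4}\big).$$

Choose $R$ and $\sigma_0$ so large that the right side is at most $e^{-m}$ for $\sigma\ge\sigma_0$, and then fix $\kappa$. Now $m=\Theta(\lambda/\log\lambda)$, while the factor in (2.1) is at most $n^C$. This proves (i). ∎

**Proof of Lemma 3.3.** The laws $p$ and $q$ are bounded by $1/(\gamma n)$. The two products in $z^\circ$ are independent and identically distributed. For (i), it therefore suffices to show that each contributes a factor $(1+o(1))e^{-k\Lambda}$.

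Let $\alpha_1,\dots,\alpha_w$ be the list for $x_1$, and let $O$ be the set of points that lie in an odd number of the sets $T-\alpha_j$. Given this list, the factor equals $(1-2q(O))^v$. Put $Y=\sum_jq(T-\alpha_j)$, so that $Y=O(w/n)$ and $2v\,\mathbb EY=k\Lambda$. Let $B$ be the number of $j$ for which $T-\alpha_j$ meets an earlier set $T-\alpha_{j'}$. Then
$$Y-2kB/(\gamma n)\le q(O)\le Y .$$
By Jensen's inequality, the factor is at least $(1-2\mathbb EY)^v=(1+o(1))e^{-k\Lambda}$.

For the upper bound, note that $B$ is dominated by a binomial variable with mean $O(\log n)$. So $B>n^{1/4}$ has probability at most $e^{-n^{1/4}}$, which is negligible because $\Lambda=O(\log n)$. If $B\le n^{1/4}$, then $(1-2q(O))^v\le(1+o(1))e^{-2vY}$. By independence and $e^{-s}\le1-s+s^2/2$,
$$\mathbb Ee^{-2vY}\le\exp\big(-k\Lambda+O(wv^2/n^2)\big)=(1+o(1))e^{-k\Lambda}.$$
This proves (i).

For (ii), $F\le1$ gives $\mathbb Q_\eta(F>\tau)\ge b$. Both $n\sum_ip(i)^2$ and $n\sum_iq(i)^2$ are at most $1+\eta/\gamma$. The repair step and $r_0$ have the same conditional law under $\mathbb Q_\eta$ as in the true model. By Cauchy–Schwarz,
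$$b^2\le\mathrm{DFR}\cdot(1+\eta/\gamma)^{2w+2v}. \qquad ∎$$

**Proof of Theorem 3.1(ii).** Since $\tau<1/2$, we can fix $0<\gamma<\theta<1$ and $\varepsilon\in(0,1/2)$ with $(\theta-\gamma)(1/2-\varepsilon)>\tau$. Let $\nu=(1/\theta-1)/2$, so that $\Lambda\ge\mu(1+\nu\eta)$ for large $\lambda$. Choose
$$\eta=\frac{\log(\sigma/\varepsilon^2)}{4\mu\nu}=O\Big(\frac{1+\log\sigma}{\log\lambda}\Big).$$
If $\sigma\le L^{c_0}$ and $c_0$ is small, then $\eta\le1$. Moreover, $Le^{-4\Lambda}\le\varepsilon^2$.

Take a block contained in $G$, and let $S$ be the support of a fixed nonzero inner codeword in it. Put $d=|S|$ and $\Sigma=d^{-1/2}\sum_{i\in S}\chi^\circ_i$. Each moment of $\Sigma$ is a combination of the expectations $\mathbb E_{\mathbb Q_\eta}\chi^\circ_T$, with nonnegative coefficients and bounded $|T|$. By Lemma 3.3(i), it equals $1+o(1)$ times the corresponding moment for independent signs of mean $e^{-2\Lambda}$.

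We have $d\to\infty$ and $\sqrt d\,e^{-2\Lambda}\le\varepsilon$. By the method of moments, every subsequential limit of $\Sigma$ is normal, with variance 1 and mean in $[0,\varepsilon]$. Hence, for large $\lambda$ and all such blocks,
$$\mathbb Q_\eta(\Sigma<-\varepsilon)\ge1/2-\varepsilon .$$

The expected number of repeats in the lists is $O(\log\lambda)$, and repairing one of them changes $O(\lambda)$ coordinates. So $z$ and $z^\circ$ differ in $O(\lambda\log\lambda)$ coordinates on average. The expected number of blocks in which they differ in at least $\varepsilon\sqrt d/2$ coordinates is therefore $O(\lambda\log\lambda/\sqrt L)=o(N)$.

In any other block, $\Sigma<-\varepsilon$ implies $\sum_{i\in S}\chi_i<0$. The received word is then strictly closer to a wrong codeword than to the transmitted one. Thus
$$\mathbb E_{\mathbb Q_\eta}F\ge(\theta-\gamma)(1/2-\varepsilon)-o(1),$$
and Lemma 3.3(ii) completes the proof. ∎

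**Proof of Corollary 4.1.** We first compute the marginal bias. Given $x_1$, a coordinate of $x_1r_1$ is the parity of the number of points of $r_1$ in a fixed set of size $w$. If $r_1$ is a list, this parity has bias $(1-2w/n)^v=(1+o(1))e^{-\mu}$. Repairing the list changes the parity with probability $O(v^2w/n^2)$. This is $o(e^{-\mu})$, because $e^{-\mu}\ge L^{-1/4}$. Hence $\mathbb E\chi_i=(1+o(1))e^{-2\mu}$.

By the union–Bhattacharyya bound, a block fails on the BSC with probability at most $|\mathcal C|e^{-\sigma/5}$. Therefore, once this quantity is below 1,
$$\mathrm{DFR}_{\mathrm{BSC}}\le2^N\big(|\mathcal C|e^{-\sigma/5}\big)^{\tau N}.$$
The right side is at most $2^{-\lambda}$ when $\sigma$ exceeds a large constant $\sigma_1\ge\sigma_0$. Together with Theorem 3.1, this gives (i).

In (ii), the hypothesis implies $\sigma\le L^{c_1}$. For $c_1\le c_0$, Theorem 3.1(ii) gives $-\log\mathrm{DFR}\le(Cc_1+o(1))\lambda$. This is less than $\lambda\log2$ if $c_1$ is small. ∎

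**Proof of Theorem 3.4.** For the lower bound in (i), take $\eta=1$, and choose $\gamma$ so that $(\theta-\gamma)f(\mu_0/\theta)>\tau$. Then $\Lambda\to\mu_0/\theta$. Lemma 3.3(i) identifies the limits of all Fourier coefficients of the law of $z^\circ$ on a block in $G$. It follows that this pattern lies in $E$ with probability $f(\mu_0/\theta)+o(1)$. The repair step and $r_0$ affect $O(\sqrt n)=o(N)$ blocks on average. Lemma 3.3(ii) now gives $\mathrm{DFR}\ge e^{-C\sqrt n}$.

For the upper bounds we combine Lindeberg's replacement method with an entropy argument, in the spirit of [4]. Fix $\tau'\in(f(\mu_0),\tau)$, and let $n^{-1/8}\le\rho\le1/2$. In the list model, let $\mathcal A$ be the event that $F^\circ\ge\tau'$ and the key is $\rho$-flat. Since $r_0$ affects $o(N)$ blocks, (2.1) gives
$$\mathbb P(F>\tau,\ \text{the key is $\rho$-flat})\le C\,\mathbb U(\mathcal A).$$
We may assume $\mathbb U(\mathcal A)>0$. Put $\mathbb Q=\mathbb U(\cdot\,|\,\mathcal A)$ and $K=-\log\mathbb U(\mathcal A)=\mathrm{KL}(\mathbb Q\|\mathbb U)$. We claim that
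$$\tau'-f(\mu)\le C\Big(\sqrt\rho+\frac{1+K/\sqrt n}{\log(1/\rho)}\Big). \tag{6.8}$$

*Step 1: smoothing.* Let $a$ be one of $a_1,a_2$, and let $q$ be any law on $\mathbb Z_n$. Write $q=q'+q''$, where $q'$ is the restriction of $q$ to $\{i:nq(i)\le1/\rho\}$. By Cauchy–Schwarz, Parseval's identity and flatness,
$$\|(a-u)*q'\|_1\le\sqrt n\,\rho\,\|q'\|_2\le\sqrt\rho .$$
Since $s\log s\ge-1$, the mass of $q''$ is at most $(H(q)+1)/\log(1/\rho)$. Hence
$$\|a*q-u\|_1\le\sqrt\rho+\frac{2(H(q)+1)}{\log(1/\rho)}. \tag{6.9}$$

*Step 2: replacement.* Under $\mathbb Q$, first reveal the two key lists. Then reveal the $2v$ entries of the lists for $r_1,r_2$, one at a time. Let $q_k$ be the conditional law of the $k$-th entry, and let $a^{(k)}\in\{a_1,a_2\}$ correspond to the key polynomial that multiplies it. The chain rule for relative entropy gives $\sum_k\mathbb E_{\mathbb Q}H(q_k)\le K$.

For $\pi\in\mathbb F_2^L$, let $V_k(\pi)$ be the probability that $\pi+\Pi_k\in E$. Here the coordinates of $\Pi_k$ are the parities of independent Poisson variables with mean $(2v-k)w/n$. For a given block, let $\pi_k$ be the pattern produced by the first $k$ entries. Then $V_0(\pi_0)=f(\mu)$, and $V_{2v}(\pi_{2v})$ is the indicator that $z^\circ$ lies in $E$ on this block.

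Let $\nabla_iV_k(\pi)$ be the change in $V_k$ when bit $i$ is flipped. For $h\in\mathbb Z_+^L$ with sum $|h|$, the bound $0\le V_k\le1$ gives
$$\Big|V_k(\pi+h)-V_k(\pi)-\sum_ih_i\nabla_iV_k(\pi)\Big|\le3(|h|-1)_+ .$$
We apply this at $\pi=\pi_{k-1}$ with two choices of $h$.

- First, $h_i$ is the number of times that the $k$-th entry hits position $i$. Then $\pi_{k-1}+h=\pi_k$, and $h_i$ has conditional mean $w\,(a^{(k)}*q_k)(i)$.
- Second, the $h_i$ are independent Poisson variables with mean $w/n$. Then $\mathbb EV_k(\pi+h)=V_{k-1}(\pi)$ and $\mathbb E(|h|-1)_+\le(Lw/n)^2/2$.

Let $B$ be the number of key entries that lie within cyclic distance less than $L$ of an earlier entry of the same list. For the first choice of $h$, the sum of $(|h|-1)_+$ over all blocks is at most $B$. Subtracting the two expansions and summing over the blocks and over $k$ gives
$$\mathbb E_{\mathbb Q}F^\circ-f(\mu)\le\frac1N\sum_{k=1}^{2v}\Big(w\,\mathbb E_{\mathbb Q}\|a^{(k)}*q_k-u\|_1+3\,\mathbb E_{\mathbb Q}B+C\Big).$$

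Under $\mathbb U$, the variable $B$ is dominated by a binomial variable with $2w$ trials and success probability $2Lw/n$. So $\log\mathbb E_{\mathbb U}n^{B/4}\le Cn^{1/4}$, and Result 2.2 yields $\mathbb E_{\mathbb Q}B\le4(K+Cn^{1/4})/\log n$. Combining this with (6.9) and $\mathbb E_{\mathbb Q}F^\circ\ge\tau'$ proves (6.8).

*Step 3: conclusion.* By (6.8), there is a constant $\rho_0>0$ such that
$$K\ge c\sqrt n\log(1/\rho)\qquad\text{whenever } n^{-1/8}\le\rho\le\rho_0 .$$
Apply Result 2.3 to the real and imaginary parts of each $\hat a_h(\xi)$. This shows that the true key fails to be $\rho$-flat with probability at most $8n\,e^{-w\rho^2/4}$. Taking $\rho=\rho_0$ gives the upper bound in (i), and taking $\rho=n^{-1/8}$ gives (ii). ∎
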